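\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\arr}{\rightsquigarrow}

\title{Outer Automorphism Groups of\\ $\omega$-Categorical Structures in a Finite Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nies asked whether $\Out(\Aut(X))$ is finite whenever $X$ is an $\omega$-categorical structure in a finite signature. We show that the groups of this form are exactly the countable groups. Each of them is obtained from an oriented graph whose automorphism group is primitive and topologically simple. The proof uses Marqu\`es's description of the atoms of an atomic topos to recover a Hrushovski construction with infinitely many sorts from its automorphism group. We also deduce that bi-interpretability of $\omega$-categorical oriented graphs has the complexity of a universal countable Borel equivalence relation. If infinite signatures are allowed, every totally disconnected locally compact Polish group occurs as $\Out(\Aut(X))$.
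\end{abstract}

\tableofcontents
\vspace{1em}

This article starts from a problem posed by Nies in \cite[§~2]{Open}. Let $X$ be an $\omega$-categorical structure in a finite signature and let $G=\Aut(X)$. The group $\Out(G)$ of continuous automorphisms of $G$ modulo the inner ones is known to be countable. Must it be finite? We show that it can be any countable group, even if the signature is a single binary relation (Theorem~\ref{thm:countable}).

Two familiar examples show where outer automorphisms come from.
\begin{enumerate}
\item Conjugation by $x\mapsto -x$ is an outer automorphism of $\Aut(\mathbb{Q},<)$. It keeps the domain of the structure and permutes the definable relations.
\item Duality is an outer automorphism of the collineation group of the Fano plane. It replaces the set of points with another definable set, the set of lines, which carries a copy of the same structure.
\end{enumerate}
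In a finite signature, the first mechanism gives only finitely many outer automorphisms, since there are finitely many definable relations of each arity. We therefore use the second one, and look for a geometry with infinitely many kinds of objects, permuted by a prescribed group. Each kind must determine all the others through finitely many relations, as points determine lines through collinearity. At the same time, the geometry must be sparse enough to be $\omega$-categorical.

Once such a geometry is built, we have to show that its automorphism group $G$ has no unexpected automorphism. This is where we use the idea of Marqu\`es \cite{Mar}. The transitive continuous $G$-sets are the atoms of an atomic topos. It is shown in \cite[§~2]{Mar} that if an atomic site is well-founded and satisfies a zigzag condition on its pullbacks, then each atom is the quotient of a representable atom by a group of automorphisms. We prove the zigzag condition for our geometry. The representable atoms can then be recognized among all atoms, and the geometry can be read off from $G$.

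The general study of $\Out(G)$ for oligomorphic $G$ is due to Nies and Paolini \cite{NP}. They prove that this group is totally disconnected and locally compact, and that it is profinite under additional hypotheses such as weak elimination of imaginaries or absence of algebraicity. All finite groups had been realized by Paolini and Shelah \cite{PS}. We give the converse of the general theorem of Nies and Paolini in Theorem~\ref{thm:tdlc}. A related question is the complexity of bi-interpretability \cite{KNT}. Nies, Schlicht and Tent \cite{NST} prove that it is essentially countable, and suggest in their introduction that it may be smooth in finite signatures. Theorem~\ref{thm:borel} shows that their upper bound is attained with one binary relation.

Our construction combines three known tools. The predimension with a control function is due to Hrushovski \cite{Hru}; see \cite{Eva}. So is the idea of reaching a finite signature by attaching a finite witness to each instance of a relation; see \cite{BEKP}. Our witnesses are the tournaments of Henson \cite{Hen}. Hrushovski's encoding places its witnesses in a new sort, which would break the symmetry that we want. Here, every sort contains the witnesses for all the others, including for the witnesses that they contain.

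The criterion that recovers a permutation group from its atoms is stated in §~\ref{sec:criterion}. We build the geometry in §~\ref{sec:config}. In §~\ref{sec:group}, we check the criterion, compute the outer automorphisms, and show that one binary relation on one sort determines everything. The three theorems above are deduced in §~\ref{sec:appl}.

\paragraph{Notations} Countable means finite or countably infinite. Permutation groups carry the topology of pointwise convergence, and isomorphisms of topological groups are homeomorphisms. If $G$ acts on $M$ and $A\subseteq M$, then $G_A$ is the pointwise stabilizer of $A$, and $G_a=G_{\{a\}}$. An \emph{oligomorphic group} is a closed permutation group on a countably infinite set with finitely many orbits on $k$-tuples for each $k$. By the Ryll-Nardzewski theorem, a countably infinite structure is $\omega$-categorical exactly when its automorphism group is oligomorphic. An \emph{oriented graph} is a set with an asymmetric relation $\arr$, whose instances are called \emph{arrows}. It is a \emph{tournament} if any two distinct points are joined by an arrow.

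\section{Recovering a permutation group from its atoms}
\label{sec:criterion}

Let $M$ be a countable set and let $G$ be a subgroup of $\Sym(M)$. We fix a $G$-invariant family of finite subsets of $M$, called \emph{closed}, and we consider three conditions.
\begin{itemize}
\item[(R1)] The empty set and the singletons are closed, the intersection of two closed sets is closed, and every finite set is contained in a closed set.
\item[(R2)] If $A$ is closed and $b\notin A$, then the orbit of $b$ under $G_A$ is infinite.
\item[(R3)] If $A$ and $B$ are closed, then $G_A$ and $G_B$ generate $G_{A\cap B}$.
\end{itemize}

The $G$-sets $G/G_A$ with $A$ closed play the role of the representable atoms of \cite{Mar}. Condition (R3) says that $A\mapsto G/G_A$ turns intersections into pushouts. This is condition (C2) of that paper, and a word in $G_A$ and $G_B$ is a zigzag as in its condition (C2$'$). Well-foundedness is automatic since closed sets are finite. The first assertion below is thus the description of the atoms in \cite[§~2.2]{Mar}, specialized to $G$-sets. In model theory, it is a form of weak elimination of imaginaries, and its use for reconstruction follows \cite{PS,Pao}.

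\begin{prop}\label{prop:atoms}
Assume \textup{(R1)--(R3)}. For each open subgroup $U$ of $G$, there is a $U$-invariant closed set $A$ such that $G_A\subseteq U$. The groups $G_A$ with $A$ closed are exactly the open subgroups of $G$ that have no proper open subgroup of finite index.
\end{prop}

\begin{proof}
By (R1), there is a closed set $A$ with $G_A\subseteq U$. Take a minimal one. For $u\in U$, we have $G_{uA}=uG_Au^{-1}\subseteq U$, so $G_{A\cap uA}\subseteq U$ by (R3). By minimality and finiteness, $uA=A$.

In particular, $G_A$ has finite index in $U$. Hence $U=G_A$ if $U$ has no proper open subgroup of finite index. Conversely, suppose that $U$ is a subgroup of finite index in $G_B$ for some closed set $B$. Then so is $G_A$, and (R2) gives $A\subseteq B$. Thus $G_B\subseteq G_A\subseteq U$.
\end{proof}

\begin{prop}\label{prop:recover}
Suppose that $G\subseteq\Sym(M)$ and $G'\subseteq\Sym(M')$ satisfy \textup{(R1)--(R3)}. For each isomorphism $\alpha:G\to G'$, there is a unique bijection $\pi:M\to M'$ such that $\alpha(g)=\pi g\pi^{-1}$ for all $g\in G$. A set $A\subseteq M$ is closed if and only if $\pi A$ is closed.
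\end{prop}

\begin{proof}
For closed sets $A$ and $B$, condition (R2) shows that $G_B\subseteq G_A$ if and only if $A\subseteq B$. By Proposition~\ref{prop:atoms}, the formula $\alpha(G_A)=G'_{A'}$ therefore defines an isomorphism $A\mapsto A'$ between the posets of closed sets. The singletons are the minimal non-empty closed sets, so we obtain a bijection $\pi$ with $\alpha(G_a)=G'_{\pi a}$, and $A'=\pi A$ for every closed $A$. Applying $\alpha$ to $G_{ga}=gG_ag^{-1}$ gives $\pi ga=\alpha(g)\pi a$. Finally, any bijection inducing $\alpha$ satisfies $\alpha(G_a)=G'_{\pi a}$, which proves uniqueness.
\end{proof}

\section{Configurations over a labeled set}
\label{sec:config}

A \emph{labeled set} is a non-empty countable set $V$ together with an integer $\ell(v,w)\geq 3$ for each ordered pair of distinct elements, subject to the following finiteness condition:
\begin{equation}\label{eq:proper}
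\text{for all $v$ and $n$, only finitely many $w$ satisfy $\ell(v,w)\leq n$ or $\ell(w,v)\leq n$.}
\end{equation}
It is \emph{sharp} if $\ell(v,-)$ is injective for each $v$. An isomorphism of labeled sets is a bijection preserving $\ell$. We fix a labeled set $V$, whose elements we call \emph{colors}. They are the kinds of objects of our geometry, and $\ell(v,w)$ is the number of objects of kind $v$ used to name an object of kind $w$.

\subsection{Blocks and closed sets}

A \emph{configuration} is a set $A$ equipped with a coloring $A\to V$, a structure of oriented graph in which arrows only join points of the same color, and a family of subsets called \emph{blocks}. Each block must be of the form $S\cup\{b\}$ where, for some colors $v\neq w$, the point $b$ has color $w$ and $S$ is a transitive tournament consisting of $\ell(v,w)$ points of color $v$. We call $S$ the \emph{base} and $b$ the \emph{apex} of the block. Note that a block has at least four points and never properly contains another block.

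Subsets of a configuration carry the induced structure. Isomorphisms preserve colors, arrows and blocks, and an \emph{embedding} is an isomorphism onto a subset. The \emph{predimension} of a finite subset $X$ is
\[ \delta(X)=|X|-(\text{number of blocks contained in }X). \]
Counting blocks gives $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$, with equality if each block in $X\cup Y$ is contained in $X$ or in $Y$. A finite set $X$ is \emph{closed} in $A$ if $\delta(Y)>\delta(X)$ for all finite $Y$ with $X\subsetneq Y\subseteq A$. We impose two conditions on the blocks.
\begin{itemize}
\item[(A1)] Every finite subset $X$ satisfies $|X|<2^{\delta(X)}$.
\item[(A2)] Every block is closed.
\end{itemize}

\begin{lem}\label{lem:closed}
Let $A$ be a configuration.
\begin{enumerate}
\item If $X$ is closed in $A$ and $Y\subseteq A$, then $X\cap Y$ is closed in $Y$.
\item If $X$ is closed in $Y$ and $Y$ is closed in $A$, then $X$ is closed in $A$. The intersection of two closed sets is closed.
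\item A closed set containing the base of a block contains its apex.
\item Assume \textup{(A1)}. Then every set with at most two points is closed. Every finite set $X$ is contained in a least closed set $\cl(X)$. This set minimizes $\delta$ among the finite supersets of $X$, and $|\cl(X)|<2^{|X|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Z$ is finite and $X\cap Y\subsetneq Z\subseteq Y$, then $X\cap Z=X\cap Y$, so that $\delta(Z)-\delta(X\cap Y)\geq\delta(X\cup Z)-\delta(X)>0$.

(2) If $Z$ is finite and $X\subsetneq Z\subseteq A$, then $\delta(X)\leq\delta(Y\cap Z)\leq\delta(Z)$ by (1), and at least one inequality is strict. The assertion on intersections follows from this and (1).

(3) Adding the apex adds one point and at least one block, so it does not increase $\delta$.

(4) We have $\delta(Y)=|Y|$ if $|Y|\leq3$, and $\delta(Y)\geq3$ if $|Y|\geq4$ by (A1). This proves the first claim and shows that $\delta\geq 0$. The finite supersets of $X$ minimizing $\delta$ have fewer than $2^{\delta(X)}\leq 2^{|X|}$ points. Let $Y$ be a maximal one; it is closed. If $C\supseteq X$ is closed, then $C\cap Y$ is closed in $Y$ and $\delta(C\cap Y)\geq\delta(Y)$, whence $Y\subseteq C$.
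\end{proof}

Under (A2), a base determines its apex by Lemma~\ref{lem:closed}(3). A \emph{name} is a subset $S$ which is either a singleton or the base of a block. Its \emph{value} $[S]$ is its unique element in the first case, and the apex of the block in the second case. Every name is a transitive tournament.

\subsection{Witnesses}

We now use the arrows to record facts about the values of names. For $m\geq6$, let $T_m$ be the tournament on $\{0,\dots,m\}$ with the arrows $i\arr i+1$, the arrow $0\arr m$, and the arrows $j\arr i$ for all the remaining pairs $i<j$. The next lemma is essentially due to Henson \cite{Hen}.

\begin{lem}\label{lem:henson}
If $e:T_k\to T_m$ is an embedding with $k,m\geq6$, then $k=m$ and $e$ is the identity.
\end{lem}

\begin{proof}
The cyclic triples of $T_m$ are the sets $\{i,i+1,i+2\}$ and the sets $\{0,j,m\}$ with $2\leq j\leq m-2$. Thus $0\arr m$ lies on $m-3\geq3$ cyclic triples, and every other arrow lies on at most two. It follows that $e(0)=0$ and $e(k)=m$. The arrows from $0$ lead to $1$ and $m$, so $e(1)=1$. For $0<i<m$, the arrows from $i$ lead to $i+1$ and to points smaller than $i$. By induction and injectivity, $e(i)=i$ for all $i\leq k$. Hence $k=m$.
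\end{proof}

A \emph{basic relation} $\rho(x_0,\dots,x_k)$ is one of the following: ``$x_0=x_1$'' or ``$x_0\arr x_1$,'' with $k=1$, or ``$\{x_0,\dots,x_k\}$ is a block,'' with $k\geq3$. A \emph{code} is a tuple $c=(\rho,n_0,\dots,n_k)$ where $\rho(x_0,\dots,x_k)$ is a basic relation and the $n_i$ are positive integers. There are countably many codes. Once and for all, we assign to them pairwise distinct integers $m(c)\geq\max(7,2\sum_i n_i)$, and we write $T^c=T_{m(c)}$. The odd points of $T^c$ form a transitive tournament, in which we choose pairwise disjoint subsets $S^c_0,\dots,S^c_k$ of sizes $n_0,\dots,n_k$. An embedding of oriented graphs from $T^c$ to a configuration is called a \emph{witness} of code $c$.

Let also $T^*$ be the tournament obtained from $T_6$ by adding a point with an arrow to all the other points. A configuration is \emph{admissible} if it satisfies (A1), (A2) and the two conditions below.
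\begin{itemize}
\item[(A3)] For each witness $t$ of code $c=(\rho,n_0,\dots,n_k)$, the sets $tS^c_i$ are names and the relation $\rho([tS^c_0],\dots,[tS^c_k])$ holds.
\item[(A4)] There is no copy of $T^*$.
\end{itemize}
The only purpose of (A4) is to prevent the reversal of arrows from being a symmetry. It is essential that none of the four conditions mentions a specific color.

A closed subset of an admissible configuration is admissible, by Lemma~\ref{lem:closed}(1) and (3). A configuration consisting of a single block, or of at most two points, is admissible. So is the tournament $T^*$ with its arrows reversed, in any color and with no blocks. Indeed, it has eight points and a sink, whereas $T^*$ and the $T^c$ have at least eight points and no sink.

\subsection{The generic configuration}
\label{subsec:generic}

Let $B$ and $C$ be configurations inducing the same structure on $A=B\cap C$. Their \emph{free amalgam} over $A$ is $B\cup C$ with the arrows and blocks of $B$ and of $C$, and no others.

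\begin{lem}\label{lem:amalg}
Suppose that $B$ and $C$ are finite and admissible, and that $A$ is closed in both. Then their free amalgam $D$ is admissible, and $B$ and $C$ are closed in $D$.
\end{lem}

\begin{proof}
For $X\subseteq D$, we have $\delta(X)=\delta(X\cap B)+\delta(X\cap C)-\delta(X\cap A)$. Since $X\cap A$ is closed in $X\cap C$, we get $\delta(X)>\delta(X\cap B)$ whenever $X\not\subseteq B$. The same holds with $B$ and $C$ exchanged. Hence $B$ and $C$ are closed, and (A2) follows from Lemma~\ref{lem:closed}(2). If $X$ is contained in neither $B$ nor $C$, then
\[ |X|\leq|X\cap B|+|X\cap C|<2^{\delta(X)-1}+2^{\delta(X)-1}, \]
which proves (A1). A tournament in $D$ is contained in $B$ or in $C$, so (A3) and (A4) hold too.
\end{proof}

We can now carry out the usual Fra\"iss\'e--Hrushovski construction. A \emph{task} consists of a finite admissible configuration $B$, a closed subset $A$ of $B$ and an injection $f:A\to\N$. There are countably many tasks up to isomorphism, and we list them so that each appears infinitely often. Start from $M_0=\emptyset$. If the map $f$ of the $i$-th task is an embedding onto a closed subset of $M_i$, let $M_{i+1}$ be the free amalgam of $M_i$ and $B$ along $f$, where the new points are the first unused integers. Otherwise, let $M_{i+1}=M_i$. The union $M=M(V)$ of this chain is admissible, each $M_i$ is closed in it, and it has the following \emph{extension property}:
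\begin{quote}
If $A$ is closed both in $M$ and in a finite admissible configuration $B$, then the inclusion of $A$ in $M$ extends to an embedding of $B$ onto a closed subset of $M$.
\end{quote}
If two countable admissible configurations have the extension property, then each isomorphism between closed subsets of them extends to a global isomorphism, by going back and forth between closed sets. In particular, $M$ is unique up to isomorphism and it is \emph{homogeneous}, in the sense that isomorphisms between its closed subsets extend to automorphisms.

We write $G=G(V)=\Aut(M)$, and we denote by $X_v$ the set of points of color $v$. By the extension property and homogeneity, the sets $X_v$ are infinite and they are the orbits of $G$. Moreover, every $b\in M$ has a name in every $X_v$: if $b\notin X_v$, extend $\{b\}$ to a block with apex $b$ and base of color $v$.

\begin{prop}\label{prop:oligo}
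For each color $v$, restriction to $X_v$ is an isomorphism from $G$ onto an oligomorphic subgroup of $\Sym(X_v)$.
\end{prop}

\begin{proof}
If $S\subseteq X_v$ is a name of $b$, then $G_S\subseteq G_b$. Hence restriction is injective and is a homeomorphism onto its image. This image is a Polish subgroup of $\Sym(X_v)$, so it is closed.

Let $X\subseteq X_v$ have at most $k$ points and let $Y=\cl(X)$, so that $|Y|<2^k$. Call two points of $Y$ adjacent if they lie in a common block contained in $Y$. Let $Y'$ be the union of the connected components meeting $X$. Then $\delta(Y)=\delta(Y')+\delta(Y\setminus Y')$. Since $Y$ minimizes $\delta$ among the finite supersets of $X$, and non-empty sets have positive predimension, we have $Y'=Y$. Each point of $Y$ is thus reached from $X$ in fewer than $2^k$ steps. If a step changes the color from $u$ to $w$, then $\ell(u,w)<2^k$ or $\ell(w,u)<2^k$. By \eqref{eq:proper}, the colors occurring in $Y$ belong to a finite set depending only on $v$ and $k$. There are therefore finitely many isomorphism types of $k$-tuples of $X_v$ together with their closures. By homogeneity, there are finitely many orbits of $k$-tuples.
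\end{proof}

\section{The automorphism group of the generic configuration}
\label{sec:group}

\subsection{The generic configuration satisfies the criterion}

Condition (R1) holds for the closed subsets of $M$ by Lemma~\ref{lem:closed}. To prove the other two, we say that closed sets $P$ and $Q$ are \emph{free over} $C$ if $P\cap Q=C$ and if $P\cup Q$ is closed and is the free amalgam of $P$ and $Q$.

\begin{lem}\label{lem:free}
Let $C$, $P$ and $Q$ be closed subsets of $M$ with $C\subseteq P\cap Q$.
\begin{enumerate}
\item There is $g\in G_C$ such that $P$ and $gQ$ are free over $C$.
\item If $P$ and $Q$ are free over $C$, then so are $P'$ and $Q$ for every closed $P'$ with $C\subseteq P'\subseteq P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Form the free amalgam of $P$ and a copy of $Q$ over $C$, and embed it over $P$ onto a closed subset of $M$. The copy of $Q$ is then closed, and homogeneity provides $g$.

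(2) It suffices to see that $P'\cup Q$ is closed in $P\cup Q$. If $P'\cup Q\subsetneq X\subseteq P\cup Q$, then
\[ \delta(X)=\delta(X\cap P)+\delta(Q)-\delta(C)>\delta(P')+\delta(Q)-\delta(C)=\delta(P'\cup Q). \qedhere \]
\end{proof}

Let $A$ be closed and let $b\notin A$. Applying (1) with $C=A$ and $Q=\cl(A\cup\{b\})$, we see that $G_A$ moves $b$ out of any given closed set $P\supseteq A$. This proves (R2).

For (R3), we glue a long row of copies of $\cl(A\cup B)$, alternately along $A$ and along $B$. The bound on the size of closures will force the two ends of the row to be free over $A\cap B$.

\begin{lem}\label{lem:zigzag}
The group $G$ satisfies \textup{(R3)}.
\end{lem}

\begin{proof}
Let $A$ and $B$ be closed. Put $C=A\cap B$ and $Z=\cl(A\cup B)$, and let $H\subseteq G_C$ be the group generated by $G_A$ and $G_B$. We first find $h\in H$ such that $Z$ and $hZ$ are free over $C$.

Let $D_i=A$ for even $i$ and $D_i=B$ for odd $i$. We define elements $h_i\in H$ such that, writing $Z_i=h_iZ$, each set $W_i=Z_0\cup\dots\cup Z_i$ is closed. Put $h_0=1$. Given $h_i$, Lemma~\ref{lem:free}(1) provides an element $g$ of $G_{h_iD_i}=h_iG_{D_i}h_i^{-1}\subseteq H$ such that $W_i$ and $gZ_i$ are free over $h_iD_i$. Put $h_{i+1}=gh_i$.

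By construction, each arrow or block of $W_i$ lies in one of $Z_0,\dots,Z_i$. We also have $W_i\cap Z_{i+1}=h_iD_i=h_{i+1}D_i$ and $W_{i+1}\cap Z_{i+2}=h_{i+1}D_{i+1}\subseteq Z_{i+1}$. Therefore
\[ W_i\cap Z_{i+2}=h_{i+1}(D_i\cap D_{i+1})=C. \]
So $Z_i\cap Z_j=C$ whenever $|i-j|\geq2$, and a point outside $C$ belongs to at most two of the $Z_i$.

Take $N>2\cdot4^{|Z|}$ and let $Y=\cl(Z_0\cup Z_N)\subseteq W_N$. Since $|Y|<4^{|Z|}$, there is an index $j$ with $0<j<N$ and $Y\cap Z_j=C$. Put
\[ L=Y\cap(Z_0\cup\dots\cup Z_{j-1}),\qquad R=Y\cap(Z_{j+1}\cup\dots\cup Z_N). \]
Then $Y$ is the free amalgam of $L$ and $R$ over $C$. As $C\subseteq Z_0\subseteq L$ and $C\subseteq Z_N\subseteq R$, the set $Z_0\cup Z_N$ is the free amalgam of $Z_0$ and $Z_N$ over $C$. The inequality $\delta(Y)\leq\delta(Z_0\cup Z_N)$ of Lemma~\ref{lem:closed}(4) now reads
\[ \delta(L)+\delta(R)\leq\delta(Z_0)+\delta(Z_N). \]
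Since $Z_0$ and $Z_N$ are closed, this forces $L=Z_0$ and $R=Z_N$. Thus $Z_0\cup Z_N=Y$ is closed, and $h=h_N$ is as required.

Next, let $k\in G_C$ be any element such that $Z$ and $kZ$ are free over $C$. The map which is the identity on $Z$ and $kh^{-1}$ on $hZ$ is an isomorphism between the closed sets $Z\cup hZ$ and $Z\cup kZ$. It extends to some $u\in G_Z$. Then $k^{-1}uh\in G_Z$, and since $G_Z\subseteq H$, we get $k\in H$.

Finally, let $g\in G_C$ be arbitrary. Choose $k\in G_C$ such that $\cl(Z\cup gZ)$ and $kZ$ are free over $C$. By Lemma~\ref{lem:free}(2), the previous paragraph applies to both $k$ and $g^{-1}k$. Hence $g\in H$.
\end{proof}

\begin{prop}\label{prop:simple}
The group $G$ is topologically simple and acts primitively on each $X_v$.
\end{prop}

\begin{proof}
Let $U$ be a subgroup containing $G_a$, and let $B$ be a $U$-invariant closed set with $G_B\subseteq U$, as in Proposition~\ref{prop:atoms}. Then $B\subseteq\{a\}$ by (R2), so $U=G$ or $U=G_a$. This proves primitivity.

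Let $N\neq1$ be a normal subgroup and let $A$ be closed. Take a closed set $B$ as above for the open subgroup $U=NG_A$. By normality, $N$ stabilizes every translate of $B$. Suppose that $B$ has a point $b$. By Lemma~\ref{lem:free}(1), we have $B\cap gB=\{b\}$ for some $g$. So $N$ fixes $b$, and hence every point of its orbit, contradicting Proposition~\ref{prop:oligo}. Thus $B=\emptyset$ and $NG_A=G$. Since $A$ is arbitrary, $N$ is dense.
\end{proof}

\begin{rmq}
For the usual $\omega$-categorical Hrushovski constructions, weak elimination of imaginaries is proved in \cite{Mari} and simplicity of the automorphism group in \cite{EGT}, under hypotheses on the control function.
\end{rmq}

\subsection{Isomorphisms between the groups $G(V)$}

Following \cite[§~2]{NP}, we give $\Aut(G)$ the topology of pointwise convergence on the set of cosets of open subgroups of $G$. As recalled there, it is a Polish group topology when $G$ is oligomorphic. The group $\Out(G)=\Aut(G)/\Inn(G)$ has the quotient topology.

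\begin{thm}\label{thm:iso}
Two labeled sets $V$ and $V'$ are isomorphic if and only if $G(V)$ and $G(V')$ are isomorphic. Moreover, $\Out(G(V))\cong\Aut(V,\ell)$ as topological groups.
\end{thm}

\begin{proof}
Let $\sigma:V\to V'$ be an isomorphism. A \emph{lift} of $\sigma$ is a bijection $\pi:M(V)\to M(V')$ which preserves arrows and blocks in both directions and sends $X_v$ to $X'_{\sigma v}$ for each $v$. Recoloring $M(V)$ along $\sigma$ gives an admissible configuration over $V'$ with the extension property. By uniqueness, $\sigma$ has a lift. Conjugation by any lift is an isomorphism $G(V)\to G(V')$.

Conversely, let $\alpha:G(V)\to G(V')$ be an isomorphism and let $\pi$ be the bijection given by Proposition~\ref{prop:recover}. We claim that $\pi$ is a lift of an isomorphism $\sigma_\alpha:V\to V'$. Since $\pi$ sends orbits to orbits, there is a bijection $\sigma_\alpha$ such that $\pi X_v=X'_{\sigma_\alpha v}$.

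If a closed set contains no block, then $\delta$ is the cardinality on its subsets, so all of them are closed. On the other hand, a block is closed and its base is not. The blocks are therefore the minimal closed sets having a non-closed subset, and $\pi$ preserves them in both directions. For $v\neq w$, consider a block with base in $X_v$ and apex in $X_w$. Its image is a block with $\ell(v,w)\geq3$ points of color $\sigma_\alpha v$ and one point of color $\sigma_\alpha w$. Hence $\sigma_\alpha$ preserves $\ell$.

As two-point sets are closed, there are exactly three orbits of ordered pairs of distinct points of a given color: the arrows, the reversed arrows, and the pairs not joined by an arrow. Only the last one is symmetric. On each $X_v$, the map $\pi$ thus either preserves or reverses the relation $\arr$. By the extension property, $X_v$ contains a reversed copy of $T^*$, so the second case would contradict (A4) in $M(V')$. This proves the claim, and the first assertion.

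For $V'=V$, we obtain a surjective homomorphism $\alpha\mapsto\sigma_\alpha$ from $\Aut(G)$ to $\Aut(V,\ell)$. The lifts of the identity are the elements of $G$, so its kernel is $\Inn(G)$. It is continuous, because $\sigma_\alpha$ fixes the color of $a$ whenever $\alpha(G_a)=G_a$. A continuous surjective homomorphism between Polish groups is open, which concludes the proof.
\end{proof}

\subsection{One binary relation determines the configuration}

We fix a color $v$. Condition (A3) says that the facts recorded by witnesses are true. We now show conversely that enough true facts are recorded inside $X_v$.

\begin{lem}\label{lem:witness}
Let $b_0,\dots,b_k\in M$ satisfy a basic relation $\rho$, with $b_1,\dots,b_k\notin X_v$. Let $S\subseteq X_v$ be a name of $b_0$. Then there are a code $c$ with relation $\rho$ and a witness $t:T^c\to X_v$ such that $tS^c_0=S$ and $[tS^c_i]=b_i$ for all $i$.
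\end{lem}

\begin{proof}
Let $w_i$ be the color of $b_i$. Put $c=(\rho,|S|,\ell(v,w_1),\dots,\ell(v,w_k))$ and $A=\cl(S\cup\{b_0,\dots,b_k\})$. Let $B$ be the union of $A$ and $T^c$, glued along the isomorphism of transitive tournaments $S\cong S^c_0$. We give the new points the color $v$. The arrows of $B$ are those of $A$ and those of $T^c$. Its blocks are those of $A$ and the sets $S^c_i\cup\{b_i\}$ for $1\leq i\leq k$.

If we omit the new arrows that do not lie inside one of the $S^c_i$, we get a configuration built from $A$ by successive free amalgamations: with the blocks $S^c_i\cup\{b_i\}$ over $\{b_i\}$, and with single points over $\emptyset$. The predimension does not depend on the arrows, so Lemma~\ref{lem:amalg} shows that $B$ satisfies (A1) and (A2), and that $A$ is closed in $B$.

A new point is joined by arrows only to points of $T^c$. Hence every tournament in $B$ is contained in $A$ or in $T^c$. By Lemma~\ref{lem:henson}, $T^c$ contains no copy of $T_6$, so (A4) holds. By the same lemma, the only witness whose image is not contained in $A$ is the inclusion of $T^c$, and it satisfies (A3) by construction. Thus $B$ is admissible, and the extension property gives $t$.
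\end{proof}

\begin{thm}\label{thm:binary}
If $V$ is sharp, then restriction is an isomorphism $G\to\Aut(X_v,\arr)$. In particular, the oriented graph $X_v$ is $\omega$-categorical.
\end{thm}

\begin{proof}
Let $P=\Aut(X_v,\arr)$. By Proposition~\ref{prop:oligo}, we only have to extend each $g\in P$ to an automorphism of $M$. In this proof, names and witnesses are taken in $X_v$. If $t$ is a witness and $g\in P$, then $gt$ is a witness with the same code, so (A3) applies to it.

Let $S$ be a base with apex $b$. Apply Lemma~\ref{lem:witness} to the relation of equality, with $b_0=b_1=b$. We obtain a witness $t$ with $tS^c_0=S$, and a second base $S'=tS^c_1$ with apex $b$, disjoint from $S$. For all $g\in P$, the sets $gS$ and $gS'$ are names with the same value. In particular, $P$ permutes the names.

Say that two names $S_1$ and $S_2$ are \emph{equivalent} if $[gS_1]=[gS_2]$ for all $g\in P$. This equivalence relation is invariant under $P$, hence under $G$, and $S$ is equivalent to $S'$. The stabilizer in $G$ of their class contains $G_{S\cup\{b\}}$ and $G_{S'\cup\{b\}}$. The two blocks are closed and meet in $\{b\}$, so this stabilizer contains $G_b$ by Lemma~\ref{lem:zigzag}. But any two blocks with apex $b$ and base in $X_v$ are isomorphic, so $G_b$ is transitive on the names of $b$ by homogeneity. Therefore, all the names of $b$ are equivalent. A point of $X_v$ has only one name, and it follows that
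\[ \hat g[S]=[gS] \]
is a well-defined action of $P$ on $M$, extending its action on $X_v$.

It remains to see that $\hat g\in G$. If $[S]$ has color $w\neq v$ and $[gS]$ has color $w'$, then $w'\neq v$ and $\ell(v,w)=|S|=\ell(v,w')$. Since $V$ is sharp, $\hat g$ preserves the colors. By definition, it preserves the arrows of $X_v$ and the blocks with base in $X_v$. Any other arrow or block is an instance $\rho(b_0,\dots,b_k)$ of a basic relation with $b_1,\dots,b_k\notin X_v$, where for a block we take $b_0$ to be the apex. Choose a name of $b_0$ and a witness $t$ as in Lemma~\ref{lem:witness}. Applying (A3) to $gt$ gives $\rho(\hat gb_0,\dots,\hat gb_k)$. The same argument applies to $g^{-1}$, so $\hat g$ is an automorphism of $M$.
\end{proof}

\section{The possible outer automorphism groups}
\label{sec:appl}

All that is left is to choose the labeled set.

\begin{thm}\label{thm:countable}
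For a group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is countable.
\item $H\cong\Out(\Aut(X))$ for an $\omega$-categorical oriented graph $X$ whose automorphism group is primitive and topologically simple.
\item $H\cong\Out(\Aut(X))$ for an $\omega$-categorical structure $X$ in a finite signature.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Choose an injection $\nu:H\to\{3,4,\dots\}$. Put $V=H$ and $\ell(v,w)=\nu(v^{-1}w)$. The maps $\ell(v,-)$ and $\ell(-,v)$ are injective, so $V$ is a sharp labeled set. A bijection $\sigma$ preserves $\ell$ exactly when $\sigma(v)^{-1}\sigma(w)=v^{-1}w$ for all $v$ and $w$, that is, when it is a left translation. Hence $\Aut(V,\ell)\cong H$. Any of the oriented graphs $X_v$ is as required, by Theorems~\ref{thm:iso} and~\ref{thm:binary} and Proposition~\ref{prop:simple}.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). This is known, see \cite[§~2]{Open}, and we give a short argument for completeness. We can assume that the signature is relational. Let $G=\Aut(X)$. For $\alpha\in\Aut(G)$, let $X^\alpha$ be the structure $X$ with the action of $G$ twisted by $\alpha$. The group $G$ has countably many open subgroups, since each is a union of some of the finitely many double cosets of the stabilizer of a tuple. The underlying $G$-set of $X^\alpha$ has finitely many orbits, so there are countably many possibilities for it, and it carries finitely many invariant relations of each arity. Thus the $X^\alpha$ fall into countably many classes under equivariant isomorphism. An equivariant isomorphism $X^\alpha\to X^\beta$ is an element $f\in G$ with $f\alpha(g)f^{-1}=\beta(g)$ for all $g$, so $\Out(G)$ is countable.
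\end{proof}

\begin{rmq}
If one only wants an infinite outer automorphism group, there is a shortcut through the center. Suppose that $G$ has infinitely many continuous homomorphisms $\chi$ to $\mathbb{Z}/2$. This can be arranged in a finite signature by applying Hrushovski's encoding \cite{BEKP} to the examples of \cite{EH}. Adding a sort with two points gives the group $G\times\mathbb{Z}/2$, whose automorphisms $(g,z)\mapsto(g,z+\chi(g))$ are distinct modulo inner ones. This argument only produces elementary abelian $2$-subgroups, and it does not apply to centerless groups.
\end{rmq}

Recall that a countable Borel equivalence relation is \emph{universal} if every countable Borel equivalence relation is Borel reducible to it. The $\omega$-categorical oriented graphs with domain $\N$ form a Borel subset of $2^{\N\times\N}$.

\begin{thm}\label{thm:borel}
Bi-interpretability of $\omega$-categorical oriented graphs is Borel bireducible with a universal countable Borel equivalence relation. In particular, it is not smooth.
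\end{thm}

\begin{proof}
We use three published results.
\begin{itemize}
\item Two $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups are isomorphic (Coquand, see \cite{AZ}).
\item Isomorphism of oligomorphic groups is Borel reducible to a countable Borel equivalence relation \cite{NST}.
\item Conjugacy of subgroups of the free group $F_2$ is a universal countable Borel equivalence relation \cite{TV,Gao}.
\end{itemize}
The map $X\mapsto\Aut(X)$ is Borel on $\omega$-categorical structures, since two tuples are in the same orbit exactly when they satisfy the same formulas. The first two results thus give the upper bound.

For the lower bound, fix an injection $\nu$ from the set of finite subsets of $F_2$ to $\{3,4,\dots\}$. Given a subgroup $K\subseteq F_2$, put $V_K=F_2/K$. For $v\neq w$, let $D(v,w)$ be the set of elements of minimal word length among those that send $v$ to $w$, and put $\ell(v,w)=\nu(D(v,w))$. Again $\ell(v,-)$ and $\ell(-,v)$ are injective, so $V_K$ is a sharp labeled set.

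An isomorphism of $F_2$-sets preserves $\ell$. Conversely, $\ell$ determines the action: a free generator $x$ sends $v$ to the element $w\neq v$ with $x\in D(v,w)$ if there is one, and it fixes $v$ otherwise. Thus $V_K$ and $V_{K'}$ are isomorphic labeled sets if and only if $K$ and $K'$ are conjugate. Let $X(K)$ be the oriented graph formed by the points of $M(V_K)$ whose color is the trivial coset, enumerated in increasing order. By Theorems~\ref{thm:iso} and~\ref{thm:binary}, these graphs are $\omega$-categorical, and $X(K)$ and $X(K')$ are bi-interpretable exactly when $K$ and $K'$ are conjugate.

To make $K\mapsto X(K)$ Borel, we run the construction of §~\ref{subsec:generic} with one list for all $K$. List, each infinitely often, all the finite data $(B,A,f)$ that have the shape of a task, with colors written as elements of $F_2$. For a given $K$, read the colors modulo $K$ and skip the entries that are not tasks over $V_K$. Whether $gK=g'K$, and if not the value of $\ell(gK,g'K)$, depends on the membership in $K$ of finitely many elements. Hence each stage $M_i$ is a locally constant function of $K$, and $K\mapsto X(K)$ is Borel.
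\end{proof}

\begin{rmq}
By Proposition~\ref{prop:atoms}, each open subgroup of $G(V)$ has a least open subgroup of finite index. This property is called $\mathfrak{G}$-finiteness, and it is proposed in \cite[§~1]{NP} as a possible sufficient condition for smoothness. The proof of Theorem~\ref{thm:borel} shows that it is not sufficient, even together with a finite signature.
\end{rmq}

Labeled sets that are not sharp give the counterpart of Theorem~\ref{thm:countable} for arbitrary countable signatures.

\begin{thm}\label{thm:tdlc}
A topological group is isomorphic to $\Out(G)$ for some oligomorphic group $G$ if and only if it is Polish, totally disconnected and locally compact.
\end{thm}

\begin{proof}
The direct implication is \cite[Thm.~1.1]{NP}. Conversely, let $H$ be such a group. By van Dantzig's theorem, it has a decreasing basis $(U_n)_{n\in\N}$ of neighborhoods of $1$ consisting of compact open subgroups. Let $V$ be the disjoint union of the countable $H$-sets $H/U_n$. Number the orbits of $H$ on ordered pairs of distinct elements of $V$ injectively by integers at least $3$, and let $\ell(v,w)$ be the number of the orbit of $(v,w)$. Stabilizers are compact, so their orbits are finite and \eqref{eq:proper} holds.

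The action embeds $H$ as a topological subgroup of $\Aut(V,\ell)$, which is closed because it is locally compact. We show that it is dense. Let $\sigma\in\Aut(V,\ell)$ and let $F\subseteq V$ be finite and non-empty. For $n$ large enough, $U_n$ fixes $F$ pointwise and the trivial coset $p\in H/U_n$ is not in $F$. For each $x\in F$, there is $h_x\in H$ with $(h_xp,h_xx)=(\sigma p,\sigma x)$. The elements $h_x$ lie in a single left coset of $U_n$, so any one of them agrees with $\sigma$ on $F$. Hence $H\cong\Aut(V,\ell)$, and we conclude by Theorem~\ref{thm:iso} and Proposition~\ref{prop:oligo}.
\end{proof}

\section{Final remarks}

We close with some questions that our construction does not answer.
\begin{enumerate}
\item Which groups occur as $\Out(\Aut(X))$ if $X$ is required to be homogeneous in a finite relational signature? Our configurations are homogeneous only with respect to closed sets.
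\item Which groups occur in a finite signature if $X$ is required to be stable, or NIP? The arrows that carry our witnesses are added freely, so a different encoding would be needed.
\item Is every abstract isomorphism between the groups $G(V)$ continuous? If so, Theorem~\ref{thm:iso} would also compute their outer automorphism groups as abstract groups.
\end{enumerate}

\end{document}
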